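\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{ex}[theo]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dif}{\operatorname{d}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\title{The Hilali Conjecture---in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilali Conjecture predicts that the total Betti number of a rationally elliptic space is at least $p+q$, where $p$ and $q$ are the ranks of its odd-degree and its even-degree homotopy. We prove it whenever $p\geq \frac{4}{27}q^3+8q^2$, with no assumption on the minimal model. So for each $q$ only finitely many values of $p$ remain.

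Moreover, we prove it for all $p$ and $q$ if no non-zero class of even degree has vanishing Whitehead square over $\cc$, and also if all Whitehead products of even-degree classes vanish. The general case is left open.
\end{abstract}

\maketitle

\section*{Introduction}

How far the homology of a space controls its homotopy is one of the basic questions of Rational Homotopy Theory. The Omnibus Conjecture, disproved by Amann in \cite{Ama20b}, was a qualitative statement of this kind. Among the central open problems listed at the beginning of that article is a quantitative one. It concerns \emph{rationally elliptic} spaces, i.e.~simply-connected spaces $X$ for which the three numbers
\begin{align*}
p=\dim\pi_\odd(X)\otimes\qq,\qquad q=\dim\pi_\even(X)\otimes\qq,\qquad N=\dim H^*(X;\qq)
\end{align*}
are finite. We keep this notation throughout.

\begin{conj*}[Hilali \cite{Hil90}]
Every rationally elliptic space satisfies $N\geq p+q$.
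\end{conj*}

One always has $p\geq q$. The rational category of $X$ is at least $p$ (see \cite{FH82}), which gives $N\geq p+1$ and settles the case $q\leq 1$. Further progress has mainly relied on a special form of the minimal model. The conjecture is known for pure spaces \cite{Hil90}, for hyperelliptic spaces \cite{FFMM12} and for two-stage spaces \cite{Ama15}. It is also known in formal dimension at most $20$ \cite{CM20}. Lupton \cite{Lup02} studied differentials of homogeneous word length. Building on his work, Rami treated coformal spaces \cite{Ram19} and models whose lowest homogeneous part is elliptic and at least cubic \cite{Ram15}. See \cite{FH17} and \cite{Yok24} for surveys.

\bigskip

In this article we prove the conjecture in a range defined by $p$ and $q$ alone, and at both extremes of the Whitehead product on even-degree homotopy. We call $X$ \emph{anisotropic} if $[x,x]\neq 0$ for every non-zero $x\in\pi_{2i}(X)\otimes\cc$ and every $i$.

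\begin{main}\label{theoA}
A rationally elliptic space $X$ satisfies the Hilali Conjecture in each of the following cases.
\begin{enumerate}
\item $p\geq \frac{4}{27}q^3+8q^2$. More precisely, every rationally elliptic space with $q\geq 1$ satisfies
\begin{align*}
N\geq p+1+\frac{p-1-\frac{4}{27}q^3-2q^2}{6q-1}.
\end{align*}
\item $X$ is anisotropic. In this case $N\geq 2p$.
\item All Whitehead products of two classes in $\pi_\even(X)\otimes\qq$ vanish. In this case $N\geq (3p+q+1)/2$.
\end{enumerate}
\end{main}

The hypotheses in (2) and (3) only involve the quadratic part of the minimal model. The higher terms of the differential are arbitrary, although they may cancel a large part of the cohomology. The estimate in (2) is sharp for $p\leq 4$. It extends Dixmier's bound for nilpotent Lie algebras \cite{Dix55} and Lupton's bound for coformal spaces with an odd spherical class \cite{Lup02}. As elliptic spaces have non-negative Euler characteristic, it implies
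\begin{align*}
\dim\pi_\odd(X)\otimes\qq\leq\dim H^\even(X;\qq)
\end{align*}
for anisotropic $X$. So, in the spirit of the Omnibus Conjecture, even-degree cohomology alone bounds the homotopy of these spaces.

Parts (1) and (3) are special cases of one inequality. Let $L=\pi_*(\Omega X)\otimes\qq$ be the homotopy Lie algebra, so that $\dim L_\even=p$ and $\dim L_\odd=q$.

\begin{main}\label{theoB}
Let $X$ be rationally elliptic, let $\kappa\geq1$, and let
\begin{align*}
L=L^0\supseteq L^1\supseteq\ldots\supseteq L^{\kappa+1}=0
\end{align*}
be graded subspaces with $[L^i,L^j]\subseteq L^{i+j}$. Suppose that $(L/L^1)\otimes\cc$ has no non-zero element $x$ of odd degree with $[x,x]=0$. Set
\begin{align*}
\beta=\sum_{i\geq1} i\cdot\big(\dim (L^i/L^{i+1})_\even-\dim (L^i/L^{i+1})_\odd\big).
\end{align*}
Then
\begin{align*}
N\geq p+1+\frac{p-1-\beta}{3\kappa-1}.
\end{align*}
\end{main}

We stress that we do \emph{not} prove the Hilali Conjecture in general. Section \ref{sec04} describes what remains and where our method stops.

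\bigskip

The idea is to count the generators of the minimal resolution of $\qq$ over the chains on $\Omega X$. There are $N$ of them, and they can be arranged in at least $p+1$ layers. If an inner layer consists of one generator only, the differentials entering and leaving it are zero divisors in $H_*(\Omega X;\qq)$. This part of the argument is modelled on Allday and Puppe's bound $\dim H^*(X;\qq)\geq 2r$ for almost free $T^r$-actions \cite{AP93}, and on its algebraic version by Avramov, Buchweitz and Iyengar \cite{ABI07}. They work over commutative domains, where such layers cannot occur. Here they do occur, already for $\cc\mathbf{P}^2$. The new step is to bound their number. We compare the layers with a weighted version of the Toomer invariant, and we show that, beyond a fixed allowance $\beta$, such layers force the resolution to become longer.

\bigskip

\noindent\textbf{Structure of the article.} Section \ref{sec01} collects the results we use. In Section \ref{sec02} we construct the layers and prove Theorem \ref{theoB}. Theorem \ref{theoA} is deduced in Section \ref{sec03}. Section \ref{sec04} discusses the remaining cases.

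\section{Preliminaries}\label{sec01}

Our general reference is \cite{FHT01}. Vector spaces, algebras and (co)homology are rational. Elements are homogeneous with respect to degree, and modules are left modules. The space $X$ is always rationally elliptic.

\subsection{Elliptic Sullivan algebras}\label{subsec01}

Let $(\Lambda V,\dif)$ be the minimal Sullivan model of $X$. Then $V=V^{\geq2}$ is finite dimensional and $V^{i+1}$ is dual to $L_i$. The quadratic part $\dif_1$ of $\dif$ is dual to the bracket of $L$, i.e.~$(\Lambda V,\dif_1)$ is the Cartan--Chevalley--Eilenberg cochain algebra of $(L,0)$. Up to sign and degree shift this bracket is the Whitehead product (see \cite[Chapters 13, 21 and 23]{FHT01}). We need two facts about elliptic algebras.
\begin{itemize}
\item[(E1)] We have $p\geq q$, and the Euler characteristic of $X$ is non-negative (see \cite[Proposition 32.10]{FHT01}).
\item[(E2)] If $0\neq v\in V$ has lowest degree, then $\dif v=0$, and $\Lambda V/(v)$ is again a minimal Sullivan algebra with finite dimensional cohomology (combine \cite[Theorem 29.5 and Proposition 32.4]{FHT01}).
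\end{itemize}

\subsection{The cobar construction}\label{subsec02}

Let $(C,\partial)$ be the differential graded coalgebra dual to $(\Lambda V,\dif)$, so that $H(C)=H_*(X)$. Its \emph{cobar construction} is the tensor algebra
\begin{align*}
A=T(s^{-1}C_{>0}).
\end{align*}
The differential of a generator $s^{-1}c$ is the sum of $-s^{-1}\partial c$ and of the terms $\pm s^{-1}c'\otimes s^{-1}c''$ given by the reduced coproduct of $c$. The algebra $A$ is finite dimensional in each degree, and $A_0=\qq$. We write $A_+$ for its augmentation ideal. The \emph{acyclic cobar construction} is the $A$-module $R=A\otimes C$ with
\begin{align*}
\partial(1\otimes c)=1\otimes\partial c+\sum\pm s^{-1}c'\otimes c'',
\end{align*}
the sum running over the terms of the coproduct of $c$ with $\deg c'>0$. The following facts are standard (see \cite[Chapters 21--23]{FHT01} and \cite[Chapter 10]{Nei10}).
\begin{itemize}
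\item[(C1)] $R$ is a semifree resolution of $\qq$, and $\qq\otimes_AR=C$.
\item[(C2)] $H(A)$ is isomorphic to the enveloping algebra $UL$.
\item[(C3)] If $\dif=\dif_1$, a quasi-isomorphism of algebras $A\to UL$ is given by identifying the generators of word length one with $L$ and sending all others to zero.
\end{itemize}
These statements hold for any minimal differential on $\Lambda V$, with $L$ the Lie algebra defined by its quadratic part.

We shall also use a \emph{minimal} semifree resolution $(F,D)$ of $\qq$ over $A$, i.e.~one with $DF\subseteq A_+F$. It is built from $A$ by adding generators degree by degree, each time killing a basis of the lowest remaining homology of positive degree. A quasi-isomorphism of semifree modules stays one after applying $\qq\otimes_A-$ (see \cite[Proposition 6.7]{FHT01}). Hence (C1) yields
\begin{align}\label{eqn01}
F/A_+F\cong H_*(X).
\end{align}
So $F$ has $N$ generators. One of them has degree $0$, and the others have degree at least $2$.

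\subsection{Zero divisors}\label{subsec03}

A graded Lie algebra $\mathfrak g$ is called \emph{anisotropic} if $[x,x]\neq0$ for every non-zero $x\in\mathfrak g\otimes\cc$ of odd degree. Thus $X$ is anisotropic if and only if $L$ is.

\begin{theo}[Aubry--Lemaire \cite{AL85}]\label{theoAL}
The enveloping algebra of a finite dimensional, positively graded, anisotropic Lie algebra has no zero divisors.
\end{theo}

By a \emph{filtration} of $L$ we mean graded subspaces $L=L^0\supseteq\ldots\supseteq L^{\kappa+1}=0$ with $[L^i,L^j]\subseteq L^{i+j}$, where $\kappa\geq0$. We define $\beta$ as in Theorem \ref{theoB}. The Lie algebra $\gr L=\bigoplus_iL^i/L^{i+1}$ and its enveloping algebra are graded by the index $i$, which we call the \emph{weight}.

\begin{cor}\label{cor01}
If $L/L^1$ is anisotropic, then a non-zero element of weight $0$ in $U\gr L$ is neither a left nor a right zero divisor.
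\end{cor}
\begin{proof}
The part of weight $0$ is $U(L/L^1)$, which has no zero divisors by Theorem \ref{theoAL}. By the Poincar\'e--Birkhoff--Witt theorem, $U\gr L$ is free over this subalgebra on either side.
\end{proof}

\section{Proof of Theorem \ref{theoB}}\label{sec02}

We first arrange the generators of $F$ in layers.

\begin{constr}\label{constr01}
Set $F_{-1}=0$. Suppose that $F_{j-1}\neq F$ is a differential submodule generated by a part of an $A$-basis of $F$, and let $G=F/F_{j-1}$. Consider the image of the cycles of $G$ in $G/A_+G$. It is non-zero, since $DG\subseteq A_+G$ forces the generators of lowest degree to be cycles. Choose cycles mapping to a basis of this image and lift them to $F$. Let $E_j$ be the rational span of the lifts, and set
\begin{align*}
F_j=F_{j-1}\oplus A\cdot E_j.
\end{align*}
By Nakayama's lemma $F_j$ is again generated by a part of an $A$-basis, and $DE_j\subseteq F_{j-1}$. The process stops with $F_\ell=F$ for some $\ell\geq0$.

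We call $E_0,\ldots,E_\ell$ the \emph{layers}. As $H(F)=\qq$, the layer $E_0$ is spanned by the generator $e_0$ of degree $0$. A layer $E_j$ is \emph{thin} if $0<j<\ell$ and $\dim E_j=1$. Let $t$ denote the number of thin layers.
\end{constr}

By \eqref{eqn01} we have $N=\sum_j\dim E_j$, whence
\begin{align}\label{eqn02}
N\geq\ell+1\qquad\textrm{and}\qquad N\geq 2\ell-t.
\end{align}

For $j\geq1$ and a basis element $e$ of $E_j$ we write
\begin{align}\label{eqn03}
De\equiv\sum_{e'}a_{ee'}\,e'\mod F_{j-2},
\end{align}
where $e'$ runs over the basis of $E_{j-1}$. Since $D^2=0$, the $a_{ee'}$ are cycles of $A$. Their classes $\alpha_{ee'}\in H(A)$ are the \emph{entries of the $j$-th step}. Adding an element of $F_{j-1}$ to $e$ changes the $a_{ee'}$ by boundaries, so it does not change any entry.

\begin{lemma}\label{lemma01}
If $E_j$ is thin, then there is a non-zero $\alpha\in H(A)$ whose product with every entry of the $j$-th step vanishes. Moreover, some entry of the $j$-th step is non-zero.
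\end{lemma}
\begin{proof}
Let $i\geq1$, and let $e$ be a basis element of $E_i$. We claim that some $\alpha_{ee'}$ is non-zero. Otherwise $a_{ee'}=\partial b_{e'}$ for all $e'$, and $e-\sum b_{e'}e'$ is a cycle of $G=F/F_{i-2}$. Its image in $G/A_+G$ does not lie in the span of $E_{i-1}$. This contradicts the choice of $E_{i-1}$.

Now let $e$ span $E_j$. The claim gives the second assertion. Pick a basis element $f$ of $E_{j+1}$. By the claim, $\alpha:=\alpha_{fe}$ is non-zero. Write
\begin{align*}
Df\equiv a_{fe}\,e+\sum_{e'}b_{e'}\,e'\mod F_{j-2}.
\end{align*}
The coefficient of $e'$ in $D^2f=0$ shows that $\pm a_{fe}a_{ee'}+\partial b_{e'}=0$. Thus $\alpha\cdot\alpha_{ee'}=0$ for all $e'$.
\end{proof}

\bigskip

Our task is to bound $t$ in terms of $\ell$. We fix a filtration of $L$, for the moment without any assumption on $L/L^1$, and a real number
\begin{align*}
K>\max\{3\kappa,2\}.
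\end{align*}
Choose a basis of $L$ adapted to the filtration. Each element $v$ of the dual basis of $V$ then has a weight $w(v)\in\{0,\ldots,\kappa\}$. As $V^\odd$ is dual to $L_\even$, we have
\begin{align}\label{eqn04}
\beta=\sum_{\deg v\ \odd}w(v)-\sum_{\deg v\ \even}w(v).
\end{align}
We define the \emph{height} of a monomial in this basis by
\begin{align*}
\hgt(v_1\cdots v_k)=\sum_{i=1}^k\big(K-w(v_i)\big).
\end{align*}

\begin{lemma}\label{lemma02}
The differential $\dif$ raises height by at least $K$. The part $\dif_0$ which raises it by exactly $K$ is the Cartan--Chevalley--Eilenberg differential of $\gr L$.
\end{lemma}
\begin{proof}
It suffices to consider $\dif v$ for a basis element $v$. A quadratic monomial $v'v''$ can only occur in $\dif v$ if $w(v)\geq w(v')+w(v'')$. Then $\hgt(v'v'')\geq\hgt(v)+K$, with equality exactly for the terms which define the bracket of $\gr L$. A monomial of word length at least $3$ has height at least $3(K-\kappa)>2K\geq\hgt(v)+K$.
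\end{proof}

Let us begin with the lower bound. We run Halperin's induction on the generators (see \cite{Hal77}) and keep track of heights. For the trivial filtration this recovers the fact that the Toomer invariant of $X$ is at least $p$.

\begin{prop}\label{prop01}
The top non-zero degree of $H(\Lambda V,\dif)$ contains a non-zero class represented by a cocycle all of whose monomials have height at least $pK-\beta$.
\end{prop}
\begin{proof}
We use induction on $\dim V$, with $\beta$ given by \eqref{eqn04}. The only property of heights we need is that $\dif$ raises them by at least $K$, and this passes to the quotients in (E2). For $V=0$ take the cocycle $1$.

Let $v$ be a basis element of lowest degree, and set $B=\Lambda V$ and $B'=B/(v)$. By (E2) both have finite dimensional cohomology, say with top degrees $n$ and $n'$. Let $\omega\in B'$ be the cocycle of degree $n'$ given by induction, and let $h$ be the corresponding bound on heights. We view $\omega$ as an element of $B$ not involving $v$.

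Suppose that $\deg v$ is odd, hence at least $3$. There is an exact sequence
\begin{align*}
0\to B'\xrightarrow{\;v\;}B\to B'\to0.
\end{align*}
Its long exact sequence shows that $n=n'+\deg v$ and that $[v\omega]\neq0$. The monomials of $v\omega$ have height at least $h+K-w(v)$.

Suppose that $\deg v$ is even. Then there is an exact sequence
\begin{align*}
0\to B\xrightarrow{\;v\;}B\to B'\to0.
\end{align*}
For $i>n$ its connecting map $H^i(B')\to H^{i+1-\deg v}(B)$ is an isomorphism. Hence $n'=n+\deg v-1$. If we write $\dif\omega=v\omega'$ in $B$, then $[\omega']\neq0$ in $H^n(B)$. The monomials of $\omega'$ have height at least $h+K-\hgt(v)=h+w(v)$.

In total, each odd generator contributes $K-w(v)$ and each even one contributes $w(v)$. By \eqref{eqn04} the sum is $pK-\beta$.
\end{proof}

\bigskip

For the upper bound we transfer heights to $A$, $R$ and $F$.

\begin{defi}
A \emph{$K$-complex} is a chain complex $(M,\partial)$ which is finite dimensional in each degree and carries a second grading by real numbers, called height, such that $\partial$ lowers height by at least $K$. The part $\partial_0$ of $\partial$ which lowers it by exactly $K$ is again a differential. For $z\neq0$ the non-zero component of largest height is the \emph{leading term} $\lt z$, and $\hgt z$ is its height. We set $\hgt0=-\infty$.
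\end{defi}

The leading term of a $\partial$-cycle $z$ is a $\partial_0$-cycle. If it is a $\partial_0$-boundary, then $\lt z=\partial_0y$ for some $y$ of pure height $\hgt z+K$, and $z-\partial y$ has smaller height than $z$. We call this a \emph{reduction} of $z$. Only finitely many heights occur in each degree, so every sequence of reductions is finite.

We grade $C$ dually to $\Lambda V$. We set $\hgt(s^{-1}c)=\hgt(c)-K$ and extend additively to $A$ and to $R$. The coproduct of $C$ preserves height. So by Lemma \ref{lemma02} the complexes $C$, $A$ and $R$ are $K$-complexes, and $(A,\partial_0)$ and $(R,\partial_0)$ are the constructions of Section \ref{subsec02} for $(\Lambda V,\dif_0)$. The generator of $A$ dual to a basis element $v$ has height $-w(v)$. Hence (C3) and (C1) give
\begin{align}\label{eqn05}
H(A,\partial_0)\cong U\gr L\qquad\textrm{and}\qquad H(R,\partial_0)=\qq,
\end{align}
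where the part of weight $i$ of $U\gr L$ lies in height $-i$.

By reduction, a representative of minimal height of a non-zero class in $H(A)$ has a leading term which is non-zero in $U\gr L$. So its height is one of $0,-1,-2,\ldots$ Let $I\subseteq H(A)$ consist of the classes having a representative of height at most $-1$.

\begin{lemma}\label{lemma03}
Suppose that $L/L^1$ is anisotropic. If $\alpha,\alpha'\in H(A)$ are non-zero and $\alpha\alpha'=0$, then both lie in $I$.
\end{lemma}
\begin{proof}
We first show that the leading term of a $\partial$-boundary in $A$ is a $\partial_0$-boundary. Fix a degree. Let $\mathcal Z$ and $\mathcal B$ be the cycles and boundaries of $\partial$ in this degree, and let $\mathcal Z_0$ and $\mathcal B_0$ be those of $\partial_0$. Passing from a subspace to the span of its leading terms preserves dimension, and
\begin{align*}
\mathcal B_0\subseteq\lt\mathcal B\subseteq\lt\mathcal Z\subseteq\mathcal Z_0.
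\end{align*}
By (C2), \eqref{eqn05} and the Poincar\'e--Birkhoff--Witt theorem, $\mathcal Z/\mathcal B$ and $\mathcal Z_0/\mathcal B_0$ have the same dimension. Thus $\mathcal B_0=\lt\mathcal B$.

Now let $a$ and $a'$ be representatives of $\alpha$ and $\alpha'$ of minimal height. Their leading terms define non-zero elements of $U\gr L$. Since $aa'$ is a $\partial$-boundary, $\lt a\cdot\lt a'$ is a $\partial_0$-boundary. So the product of these two elements is zero. By Corollary \ref{cor01} neither of them has weight $0$.
\end{proof}

We call the $j$-th step \emph{deep} if all its entries lie in $I$. Set $\varepsilon_j=1$ in this case and $\varepsilon_j=0$ otherwise. Let $m=\sum_{j=1}^\ell\varepsilon_j$ be the number of deep steps, and define
\begin{align*}
h_0=0,\qquad h_j=h_{j-1}+K-\varepsilon_j.
\end{align*}
Then $h_\ell=\ell K-m$. Since $K>2$, we also have $h_{j-1}\leq h_j-1$.

\begin{lemma}\label{lemma04}
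The basis elements of each $E_j$ can be modified by elements of $F_{j-1}$ in such a way that $F$ becomes a $K$-complex, with $E_j$ in height $h_j$ and with height additive under the action of $A$.
\end{lemma}
\begin{proof}
There is nothing to do for $F_0$. Suppose that $F_{j-1}$ has been made into a $K$-complex, and denote the leading part of its differential by $D_0$. For $i\leq j-1$ the quotient $(F_i/F_{i-1},D_0)$ is $(A,\partial_0)\otimes E_i$. By \eqref{eqn05} its homology lies in heights at most $h_i$. It follows inductively that
\begin{align}\label{eqn06}
H(F_i,D_0)\textrm{ vanishes in heights greater than }h_i.
\end{align}

Let $e$ be a basis element of $E_j$. Modifying $e$ by an element of $F_{j-1}$ changes the cycle $De\in F_{j-1}$ by an arbitrary boundary. We have to achieve
\begin{align*}
\hgt(De)\leq h_j-K=h_{j-1}-\varepsilon_j.
\end{align*}
Each entry $\alpha_{ee'}$ has a representative of height at most $-\varepsilon_j$. After subtracting suitable boundaries $D(b_{e'}e')$ we may assume that the $a_{ee'}$ in \eqref{eqn03} are these representatives. Then $De=z'+z''$, where $z'=\sum a_{ee'}e'$ has height at most $h_{j-1}-\varepsilon_j$ and $z''\in F_{j-2}$. For $j=1$ we are done.

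Let $j\geq2$, and suppose that $\hgt(De)>h_{j-1}-\varepsilon_j$. Then the leading term of $De$ is a $D_0$-cycle of $F_{j-2}$ of height greater than $h_{j-2}$. By \eqref{eqn06} it is a $D_0$-boundary in $F_{j-2}$. The corresponding reduction lowers the height of $De$ and does not change $z'$. After finitely many reductions we obtain the required bound.
\end{proof}

\begin{prop}\label{prop02}
Every class in $H(C)$ is represented by a cycle of height at most $\ell K-m$.
\end{prop}
\begin{proof}
We give $F$ the heights of Lemma \ref{lemma04}. We construct, layer by layer, a morphism of differential $A$-modules $\varphi\colon F\to R$ which does not raise height. Set $\varphi(e_0)=1$. Let $e$ be a basis element of $E_j$ with $j\geq1$. Then $\varphi(De)$ is a cycle of positive degree and of height at most $h_j-K$. By \eqref{eqn05} it can be reduced to zero. So it is the boundary of an element of height at most $h_j$, which we take as $\varphi(e)$.

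The morphism $\varphi$ is a quasi-isomorphism of semifree modules. Hence
\begin{align*}
\qq\otimes_A\varphi\colon F/A_+F\to C
\end{align*}
is a quasi-isomorphism as well. Its source has zero differential and lies in heights at most $h_\ell=\ell K-m$.
\end{proof}

The two bounds combine to give the central estimate.

\begin{cor}\label{cor02}
For every filtration of $L$ and every $K>\max\{3\kappa,2\}$ the number of deep steps satisfies
\begin{align*}
m\leq\beta+K(\ell-p).
\end{align*}
In particular, $\ell\geq p$.
\end{cor}
\begin{proof}
The cocycle from Proposition \ref{prop01} pairs non-trivially with some homology class. By Proposition \ref{prop02} this class has a representative of height at most $\ell K-m$. Dual monomials have equal heights, so $pK-\beta\leq\ell K-m$. For the last assertion take the filtration with $L^1=0$, for which $\beta=0$.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{theoB}}]
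Let $K>3\kappa$. If $E_j$ is thin, then Lemmas \ref{lemma01} and \ref{lemma03} show that every entry of the $j$-th step lies in $I$. So this step is deep, and $t\leq m$. Corollary \ref{cor02} gives $t\leq\beta+K(\ell-p)$. Neither $t$ nor $\ell$ depends on $K$. Letting $K$ tend to $3\kappa$ we obtain
\begin{align*}
t\leq\beta+3\kappa(\ell-p).
\end{align*}
We insert this into the second inequality of \eqref{eqn02} and then use the first one:
\begin{align*}
N\geq2\ell-t&\geq 2p-\beta-(3\kappa-2)(\ell-p)\\
&\geq 2p-\beta-(3\kappa-2)(N-p-1).
\end{align*}
This rearranges to $(3\kappa-1)(N-p-1)\geq p-1-\beta$, as asserted.
\end{proof}

\section{Proof of Theorem \ref{theoA}}\label{sec03}

Parts (2) and (3) now follow directly. For Part (1) we need a filtration whose invariants are bounded in terms of $q$ alone. Consider
\begin{align*}
J=L_\odd\oplus[L_\odd,L_\odd].
\end{align*}
By the Jacobi identity $J$ is an ideal of $L$. It is nilpotent, being finite dimensional and positively graded. The terms $L^1=J$, $L^{i+1}=[J,L^i]$ of its lower central series are ideals of $L$, and together with $L^0=L$ they form a filtration. The quotient $L/L^1$ lies in even degrees, so it is anisotropic.

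\begin{lemma}\label{lemma05}
Let $q\geq1$, and let $\kappa$ be the largest index with $L^\kappa\neq0$. Then
\begin{align*}
1\leq\kappa\leq2q\qquad\textrm{and}\qquad\beta\leq\tfrac{4}{27}q^3+2q^2.
\end{align*}
\end{lemma}
\begin{proof}
Write $G^i=L^i/L^{i+1}$. Since $J_\even\subseteq[J,J]$, the space $G^1$ lies in odd degrees. Moreover, $G^{i+1}=[G^1,G^i]$ for $i\geq1$. Hence the degrees in $G^i$ have the parity of $i$, and $G^i\neq0$ for $1\leq i\leq\kappa$.

Set $q_i=\dim G^{2i-1}$. Then $\sum_{i\geq1}q_i=q$, and the non-zero $q_i$ form an initial segment. This gives $\kappa\leq2q$. With $u=q-q_1$ it also gives
\begin{align*}
\sum_{i\geq2}iq_i\leq2+3+\ldots+(u+1)=\frac{u(u+3)}{2}.
\end{align*}
From $G^{2i}=[G^1,G^{2i-1}]$ we get $\dim G^{2i}\leq q_1q_i$. We drop the negative terms in $\beta$ and obtain
\begin{align*}
\beta\leq2q_1\sum_{i\geq1}iq_i\leq q_1\big(2q_1+u(u+3)\big)=q_1(q-q_1)^2+q_1(3q-q_1).
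\end{align*}
For $0\leq q_1\leq q$ the first summand is at most $\frac{4}{27}q^3$ and the second one is at most $2q^2$.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{theoA}}]
We treat the three cases in turn.

\medskip

\noindent\textbf{ad (1).} By \eqref{eqn02} and Corollary \ref{cor02} we always have $N\geq p+1$. This settles $q=0$. For $q\geq1$ it also proves the displayed inequality whenever its numerator is negative. If the numerator is non-negative, the inequality follows from Theorem \ref{theoB} and Lemma \ref{lemma05}. Finally, for $p\geq\frac{4}{27}q^3+8q^2$ the numerator is at least
\begin{align*}
6q^2-1\geq(q-1)(6q-1).
\end{align*}
Hence $N\geq p+1+(q-1)=p+q$.

\medskip

\noindent\textbf{ad (2).} By (C2) and Theorem \ref{theoAL} the algebra $H(A)$ has no zero divisors. By Lemma \ref{lemma01} there is no thin layer. So \eqref{eqn02}, Corollary \ref{cor02} and (E1) give
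\begin{align*}
N\geq2\ell\geq2p\geq p+q.
\end{align*}

\medskip

\noindent\textbf{ad (3).} The hypothesis says that $[L_\odd,L_\odd]=0$. So $L^1=L_\odd$ and $L^2=0$ define a filtration with $\kappa=1$ and $\beta=-q$, and $L/L^1$ is anisotropic. Theorem \ref{theoB} and (E1) yield
\begin{align*}
N\geq p+1+\frac{p+q-1}{2}=\frac{3p+q+1}{2}>p+q.
\end{align*}
This finishes the proof.
\end{proof}

\begin{ex}
The bound $N\geq2p$ in Part (2) is attained by a sphere and by a product of two spheres. For $p=3$ it is attained by $\Lambda\langle a,b,c\rangle$ with $\deg a=\deg b=3$, $\dif a=\dif b=0$ and $\dif c=ab$. For $p=4$ add a generator $e$ with $\dif e=ac$. The last two algebras have total Betti numbers $6$ and $8$. Without anisotropy thin layers do occur: for $\cc\mathbf{P}^2$ we have $\ell=2$, and the middle layer is thin.
\end{ex}

\section{The remaining cases}\label{sec04}

Theorem \ref{theoB} also covers spaces lying between the two extremes of Theorem \ref{theoA}. Let
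\begin{align*}
S=\{x\in L_\odd\mid[x,L_\odd]=0\}
\end{align*}
be the span of the classes in the radical of the bracket on $L_\odd$.

\begin{cor}
Suppose that every $x\in L\otimes\cc$ of odd degree with $[x,x]=0$ lies in $S\otimes\cc$. Then
\begin{align*}
N\geq\frac{3p+\dim S+1}{2}.
\end{align*}
In particular, $X$ satisfies the Hilali Conjecture if $p+\dim S+1\geq2q$.
\end{cor}
\begin{proof}
By the Jacobi identity $S$ is an abelian ideal. It lies in odd degrees, so an odd element has square zero in $L/S$ if and only if it does in $L$. Hence $L/S$ is anisotropic. Apply Theorem \ref{theoB} with $L^1=S$, $\kappa=1$ and $\beta=-\dim S$.
\end{proof}

Recall that an elliptic space with $p=q$ is pure (see \cite[Chapter 32]{FHT01}), so that it satisfies the conjecture by \cite{Hil90}. Together with our results this restricts a potential counter-example as follows.

\begin{cor}
If $X$ violates the Hilali Conjecture, then
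\begin{align*}
2\leq q<p<\tfrac{4}{27}q^3+8q^2.
\end{align*}
Moreover, the Whitehead product on $\pi_\even(X)\otimes\cc$ is non-trivial, some non-zero class of even degree has vanishing square, and Construction \ref{constr01} produces more than $p-q$ thin layers.
\end{cor}
\begin{proof}
Only the last assertion is not immediate from the above. It follows from $p+q>N\geq2\ell-t\geq2p-t$.
\end{proof}

Our method does not exclude these spaces. Theorem \ref{theoB} improves on $N\geq p+1$ only if $\beta<p-1$. This can fail once the ideal $J$ makes up a large part of $L$. For instance, if $L=J$ is two-step nilpotent, the filtration of Section \ref{sec03} has $\beta=2p-q\geq p$. A proof of the full conjecture along these lines would have to bound the number of thin layers in this situation as well. By \eqref{eqn02} it would suffice to show that
\begin{align*}
t\leq(p-q)+2(\ell-p)
\end{align*}
for every rationally elliptic space. We do not know whether this inequality always holds.

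\end{document}
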